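\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}

\title{Microergodicity with three colors:\\ a short proof for Ornstein--Uhlenbeck tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a trait evolves along an ultrametric tree as an Ornstein--Uhlenbeck (OU) process, the ages of the internal nodes carry information about which parameters can be learned from the tips. Ho and An\'e (2013) gave a general condition on these ages under which the covariance parameters are microergodic. We give a short, elementary proof of their theorem in its full generality. Coloring the branches with three colors assigns a contrast to every internal node and splits these contrasts into three families, each made of independent variables. The theorem then follows from one Gaussian integral and the sign of one derivative. We also include a brief proof of the companion results on the mean.
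\end{abstract}

\section{Introduction and overview of main results}

\subsection{Motivation}
Comparative data sets now cover thousands of species, yet they can say surprisingly little about the strength of natural selection. Prompted by the study of mammalian body size in Cooper and Purvis (2010), Ho and An\'e (2013) asked which parameters of an OU tree model could be recovered if species were added forever to a tree of bounded height. Their main theorem on the covariance parameters involves only the ages of the nodes, and not the shape of the tree. Its proof, however, selects pairs of species in ways that depend on both. Our aim is a proof as simple as the statement.

\subsection{Tree structured autocorrelation}
In the OU tree model [Hansen (1997)], a trait solves $dY_t=-\alpha(Y_t-\mu)\,dt+\sigma\,dB_t$ along each branch, with $\alpha,\sigma>0$. Sister lineages start from their parent's value and are driven by independent Brownian motions. The root value is drawn from the stationary law $N(\mu,\gamma)$, where $\gamma=\sigma^2/(2\alpha)$. The values at the tips are then jointly Gaussian, with
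\begin{equation}\label{model}
\mathbb E\,Y_j=\mu,\qquad \cov(Y_j,Y_l)=\gamma e^{-\alpha d_{jl}},
\end{equation}
where $d_{jl}$ is the length of the path joining tips $j$ and $l$. The tree is \emph{ultrametric} if all tips are equally far from the root. The \emph{age} of a node is then its distance to any tip below it.

\subsection{Main results and link to the original proof}
Our main purpose is to prove Theorem~\ref{main} below, which is Theorem 2.4 of Ho and An\'e (2013). As they do, we use \emph{contrasts}, the differences between the values at two tips, and the fact that contrasts along disjoint paths are independent.

The difficulty is to find enough disjoint paths. The original proof has two procedures for this. One prunes the tree from its youngest nodes [their Lemmas B.1 and B.2(a)]. The other works recursively from the root and is analyzed by induction [their Lemma B.2(b)]. The proof then separates cases according to the limit points of the node ages, uses an identifiability lemma and two Taylor expansions, and concludes with the entropy criterion for Gaussian measures of Ibragimov and Rozanov (1978). We know of no other proof. The later work of An\'e, Ho and Roch (2017) also uses contrasts, to obtain convergence rates when two separate bands of ages each hold a positive fraction of the nodes.

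We replace both selection procedures by one observation: \emph{all} internal nodes can be given paths, so that the paths fall into three families of disjoint paths (Lemma~\ref{color}). Whatever weights are put on the nodes, one family carries a third of the total. This yields a single orthogonality criterion, from which both parts of the theorem follow without any study of the number of limit points. No result from the theory of equivalent Gaussian measures is needed.

For completeness, Section~\ref{secmean} proves the results of Ho and An\'e on the mean $\mu$. It is independent of the proof of Theorem~\ref{main}. We do not revisit their results on the special case of symmetric trees.

\subsection{Other uses of contrasts and colorings}
Independent contrasts in phylogenetics go back to Felsenstein (1985). Maddison (2000) and Arnold and Stadler (2010) give algorithms for choosing pairs of tips joined by disjoint paths. Edge colorings with three colors, and their two-colored paths, are classical tools from the four color problem [Kempe (1879), Tait (1880)]. Huber et al.\ (2024) delete one color class of internal edges from a phylogenetic tree, in order to build characters that determine the tree. What we add is the use of such a coloring to treat the contrasts at all nodes at once.

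The use of Hellinger integrals to prove orthogonality is due to Kakutani (1948); see Rao and Varadarajan (1963) for the Gaussian case. Our treatment of the mean rests on known ideas: the matrix inequality behind Lemma 2.3 of Ho and An\'e (2013), the decomposition of variances along branches in An\'e, Ho and Roch (2017), and conditioning on a cut of the tree, as in Vu et al.\ (2022).

\section{Microergodicity under hierarchical autocorrelation}
Write $P_\theta$ for the law of an infinite sequence of observations $(Y_j)_{j\ge1}$. Following Stein (1999), a function $f(\theta)$ is \emph{microergodic} if $P_{\theta_1}\perp P_{\theta_2}$ whenever $f(\theta_1)\ne f(\theta_2)$. Without this property, $f(\theta)$ has no consistent estimator.

\subsection{Orthogonality of Gaussian measures}
For two probability measures on the same space, define their overlap by
\[
\omega(P_1,P_2)=\inf_A\,\{P_1(A)+P_2(A^c)\}.
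\]
If the overlap is $0$, then $P_1\perp P_2$. Indeed, choose events with $P_1(A_m)+P_2(A_m^c)\le2^{-m}$. By the Borel--Cantelli lemma, $\limsup A_m$ has probability $0$ under $P_1$ and $1$ under $P_2$. The following standard bound is proved in the Appendix.

\begin{lemma}\label{hell}
Let $C_1,\dots,C_m$ be independent centered normal variables under both $P_1$ and $P_2$, with positive variances. Set $\ell_i=\log(\var_1C_i/\var_2C_i)$. Then
\[
\omega(P_1,P_2)\le\Bigl(1+\frac18\sum_{i=1}^m\ell_i^2\Bigr)^{-1/2}.
\]
\end{lemma}

\subsection{Nested Ornstein--Uhlenbeck tree models}
We use the framework of Ho and An\'e (2013). The tree $\T_n$ has tips $1,\dots,n$ and is obtained from $\T_{n-1}$ by attaching one tip. Distinct tips are at positive distance, so that the observations are linearly independent. The law $P_\theta$ is given by (\ref{model}), with $\theta=(\mu,\alpha,\gamma)$.

Ages are counted with multiplicity: a node with $d$ children contributes its age $d-1$ times. Each new tip thus contributes one age, and we obtain a sequence $(T_i)_{i\ge1}$ of positive numbers such that $T_1,\dots,T_{n-1}$ are the node ages of $\T_n$. A \emph{limit point} of this sequence is the limit of a subsequence. The standing assumption is:
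\begin{itemize}
\item[(C)] The trees $\T_n$ are nested and ultrametric, and $T^*=\sup_iT_i$ is finite.
\end{itemize}

\subsection{Microergodicity of the mean $\mu$}\label{secmean}

\begin{theorem}[Ho and An\'e (2013), Theorems 2.1 and 2.2]\label{mean}
Assume model (\ref{model}).
\begin{itemize}
\item[(a)] Take an ultrametric tree of height $T$ whose root has $k$ branches, the shortest of length $t$. Let $\hat\mu$ be the MLE of $\mu$ computed with any fixed value $\alpha_*>0$ in place of $\alpha$. Then
\[
\var(\hat\mu)\ge\gamma e^{-2\alpha T}\Bigl(1+\frac{e^{2\alpha t}-1}{k}\Bigr),
\]
with equality exactly when the tree is a star. In particular, $\hat\mu$ is not consistent if $T$ stays bounded.
\item[(b)] Under (C), $\mu$ is not microergodic.
\end{itemize}
\end{theorem}

The original statement also requires $\alpha_*=\alpha$ for equality. This is unnecessary, because on a star $\hat\mu$ is the sample mean for every $\alpha_*$.

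\begin{proof}
Let $X=(X_1,\dots,X_k)$ be the trait values at distance $t$ from the root. They have variance $\gamma$ and covariances $\gamma e^{-2\alpha t}$. If tip $j$ lies below the $b$th branch, then $\mathbb E(Y_j\mid X)=\mu+e^{-\alpha(T-t)}(X_b-\mu)$. Given real weights $w_j$, let $W_b$ be their sum below the $b$th branch and $W$ their total. Conditioning on $X$ and then using $\sum_bW_b^2\ge W^2/k$, we get
\begin{equation}\label{lin}
\begin{aligned}
\var\Bigl(\sum_jw_jY_j\Bigr)
&\ge\gamma e^{-2\alpha(T-t)}\Bigl(e^{-2\alpha t}W^2+(1-e^{-2\alpha t})\sum_bW_b^2\Bigr)\\
&\ge\gamma e^{-2\alpha T}\Bigl(1+\frac{e^{2\alpha t}-1}{k}\Bigr)W^2 .
\end{aligned}
\end{equation}

(a) The estimator $\hat\mu$ is a generalized least squares estimator, so it is linear with $W=1$ and (\ref{lin}) gives the bound. On a star, $t=T$ and $W_b=1/k$, so both steps are equalities. Otherwise $t<T$, each tip receives some noise of its own below the cut, and the first step is strict. If $T$ is bounded, $\hat\mu$ is normal with variance bounded away from $0$, and is therefore inconsistent.

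(b) Put $s^2=\gamma e^{-2\alpha T^*}>0$. By (\ref{lin}), the kernel $\gamma e^{-\alpha d_{jl}}-s^2$ is positive semidefinite. Let $(E_j)$ be a centered Gaussian sequence with this covariance, and let $R\sim N(\mu,s^2)$ be independent of it. Then $(R+E_j)_{j\ge1}$ has law $P_\theta$. Changing $\mu$ replaces the law of $(R,(E_j))$ by an equivalent law, so it does the same to $P_\theta$.
\end{proof}

\subsection{Microergodicity of the covariance parameters $(\gamma,\alpha)$}
Define $f_t(\gamma,\alpha)=\gamma(1-e^{-2\alpha t})$ for $t>0$, and $f_0(\gamma,\alpha)=\gamma\alpha$.

\begin{theorem}[Ho and An\'e (2013), Theorem 2.4]\label{main}
Assume model (\ref{model}) and condition (C).
\begin{itemize}
\item[(a)] For every limit point $t_0$ of $(T_i)$, the parameter $f_{t_0}(\gamma,\alpha)$ is microergodic.
\item[(b)] The pair $(\gamma,\alpha)$ is microergodic if $\sum_i(T_i-t)^2=\infty$ for every $t\ge0$. This holds in particular when $(T_i)$ has at least two limit points.
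\end{itemize}
\end{theorem}

\begin{proof}
We use one contrast for each node. The next lemma, proved in the Appendix by coloring the branches, is the only step that involves the shape of the tree.

\begin{lemma}\label{color}
On $\T_n$ there are contrasts $C_1,\dots,C_{n-1}$ and a partition of them into three classes, both chosen without reference to $\theta$, such that under every $P_\theta$ we have $C_i\sim N(0,2f_{T_i}(\gamma,\alpha))$ and the contrasts within each class are independent.
\end{lemma}

Fix $\theta_1$ and $\theta_2$, with arbitrary means, and set
\[
L(t)=\log\frac{f_t(\gamma_1,\alpha_1)}{f_t(\gamma_2,\alpha_2)},\qquad t\ge0 .
\]
One of the three classes carries at least a third of $\sum_{i<n}L(T_i)^2$. Applying Lemma~\ref{hell} to that class gives, for every $n$,
\[
\omega(P_{\theta_1},P_{\theta_2})\le\Bigl(1+\frac1{24}\sum_{i<n}L(T_i)^2\Bigr)^{-1/2}.
\]
Letting $n\to\infty$, we obtain the criterion
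\begin{equation}\label{crit}
\sum_{i\ge1}L(T_i)^2=\infty\quad\Longrightarrow\quad P_{\theta_1}\perp P_{\theta_2}.
\end{equation}
The function $L$ is smooth on $[0,\infty)$, including at $0$, because
\[
L(t)=\log\frac{\gamma_1\alpha_1\psi(\alpha_1t)}{\gamma_2\alpha_2\psi(\alpha_2t)}
\quad\text{for all }t\ge0,\qquad\text{where }\psi(x)=\int_0^1e^{-2xs}\,ds .
\]

\emph{Proof of part (a).} If $f_{t_0}(\gamma_1,\alpha_1)\ne f_{t_0}(\gamma_2,\alpha_2)$, then $L(T_i)\to L(t_0)\ne0$ along a subsequence, and (\ref{crit}) applies.

\emph{Proof of part (b).} Let $(\gamma_1,\alpha_1)\ne(\gamma_2,\alpha_2)$. If $\alpha_1=\alpha_2$, then $L$ is a nonzero constant and (\ref{crit}) applies. Otherwise we may assume $\alpha_1<\alpha_2$. Since $\psi(0)=1$ and $\psi'(0)=-1$, we have $L'(0)=\alpha_2-\alpha_1>0$. For $t>0$,
\[
L'(t)=\Bigl(\int_0^te^{2\alpha_1s}\,ds\Bigr)^{-1}-\Bigl(\int_0^te^{2\alpha_2s}\,ds\Bigr)^{-1}>0 .
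\]
By compactness, $L'\ge c$ on $[0,T^*]$ for some $c>0$. Let $t_*$ minimize $|L|$ on this interval. Either $L(t_*)=0$ or $L$ has constant sign there, and in both cases
\[
|L(t)|\ge|L(t)-L(t_*)|\ge c\,|t-t_*|,\qquad 0\le t\le T^*.
\]
Hence $\sum_iL(T_i)^2\ge c^2\sum_i(T_i-t_*)^2=\infty$, and (\ref{crit}) applies again. Finally, if $(T_i)$ has two limit points, then $T_i-t$ does not tend to $0$ for any $t$, so the hypothesis holds.
\end{proof}

\section{Discussion}
The proof explains why the condition of Ho and An\'e does not mention the shape of the tree. In any ultrametric tree, dependence among the contrasts costs at most a factor of three in the sum $\sum_iL(T_i)^2$. The square in their condition appears because $L$ has at most one zero, and that zero is simple.

The argument for (\ref{crit}) uses only that the tips are Gaussian, with a common mean and a covariance determined by tree distance. It therefore allows independent Gaussian measurement errors of variance $\sigma_e^2>0$, a case that Ho and An\'e left for future work. It is enough to replace $f_t$ by $v(t)=\sigma_e^2+\gamma(1-e^{-2\alpha t})$ in the definition of $L$. For two different parameter triples, either $v_1-v_2$ is a nonzero constant or its derivative has at most one zero. So $L$ has at most two zeros, and three limit points of the node ages make $(\gamma,\alpha,\sigma_e^2)$ microergodic.

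The condition in Theorem~\ref{main}(b) is sufficient but not necessary [Ho and An\'e (2013), Theorem 2.7]. Our argument does not close this gap, since it uses only differences between single tips.

\appendix
\section{Proofs of the supporting lemmas}

\subsection{Three classes of independent contrasts}
\begin{proof}[Proof of Lemma~\ref{color}]
Resolve any multifurcations with branches of length zero. This changes no distance between tips, and gives a binary tree whose internal nodes $1,\dots,n-1$ have ages $T_1,\dots,T_{n-1}$. Draw it with the root on top.

Color the branches with three colors, working down from the root. The two branches at the root get different colors. At any other internal node, the two lower branches get the two colors not used by the upper branch. Put an internal node in class $c$ if $c$ is the color missing from its two lower branches.

Now delete all branches of color $c$. Each node keeps at most two branches, so what remains is a union of paths with no nodes in common. Each internal node keeps at least one lower branch, and a node $i$ of class $c$ keeps both. The path through such a node therefore descends from $i$ on both sides until it reaches two tips $a_i$ and $b_i$. Since $i$ is the top of its path, different nodes of class $c$ lie on disjoint paths. Set $C_i=Y_{a_i}-Y_{b_i}$. The distance between $a_i$ and $b_i$ is $2T_i$, so by (\ref{model}), $C_i$ is centered normal with variance $2\gamma(1-e^{-2\alpha T_i})$.

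Take two nodes $i\ne j$ of the same class, named so that $i$ is not an ancestor of $j$, and let $x$ be $a_j$ or $b_j$. Every ancestor of $x$ is on the path of $j$ or is an ancestor of $j$, so $x$ does not descend from $i$. The routes from $x$ to $a_i$ and to $b_i$ thus both pass through $i$, and they have the same length. By (\ref{model}), $\cov(Y_x,C_i)=0$, and hence $\cov(C_j,C_i)=0$. The contrasts in a class are jointly Gaussian and uncorrelated, so they are independent.
\end{proof}

\subsection{The overlap bound}
\begin{proof}[Proof of Lemma~\ref{hell}]
Let $p_1$ and $p_2$ be the joint densities of $C=(C_1,\dots,C_m)$, and let $A=\{p_1(C)<p_2(C)\}$. Then
\[
P_1(A)+P_2(A^c)=\int\min(p_1,p_2)\le\int\sqrt{p_1p_2}.
\]
By independence the last integral is a product. A coordinate with variances $u$ and $v$ contributes
\[
\int_{\mathbb R}\frac{e^{-x^2(1/u+1/v)/4}}{\sqrt{2\pi}\,(uv)^{1/4}}\,dx
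=\Bigl(\frac{2\sqrt{uv}}{u+v}\Bigr)^{1/2}
=\Bigl(\cosh\frac{\log(u/v)}2\Bigr)^{-1/2}.
\]
The lemma follows from $\prod_i\cosh(\ell_i/2)\ge\prod_i(1+\ell_i^2/8)\ge1+\sum_i\ell_i^2/8$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

An\'e, C., Ho, L. S. T. and Roch, S. (2017). Phase transition on the convergence rate of parameter estimation under an Ornstein--Uhlenbeck diffusion on a tree. \emph{J. Math. Biol.} \textbf{74} 355--385. arXiv:1406.1568.

Arnold, C. and Stadler, P. F. (2010). Polynomial algorithms for the Maximal Pairing Problem: Efficient phylogenetic targeting on arbitrary trees. \emph{Algorithms Mol. Biol.} \textbf{5} 25.

Cooper, N. and Purvis, A. (2010). Body size evolution in mammals: Complexity in tempo and mode. \emph{Amer. Nat.} \textbf{175} 727--738.

Felsenstein, J. (1985). Phylogenies and the comparative method. \emph{Amer. Nat.} \textbf{125} 1--15.

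Hansen, T. F. (1997). Stabilizing selection and the comparative analysis of adaptation. \emph{Evolution} \textbf{51} 1341--1351.

Ho, L. S. T. and An\'e, C. (2013). Asymptotic theory with hierarchical autocorrelation: Ornstein--Uhlenbeck tree models. \emph{Ann. Statist.} \textbf{41} 957--981. arXiv:1306.1322.

Huber, K. T., Linz, S., Moulton, V. and Semple, C. (2024). Phylogenetic trees defined by at most three characters. \emph{Electron. J. Combin.} \textbf{31}. arXiv:2311.09340.

Ibragimov, I. A. and Rozanov, Y. A. (1978). \emph{Gaussian Random Processes}. Springer, New York.

Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Ann. of Math.} \textbf{49} 214--224.

Kempe, A. B. (1879). On the geographical problem of the four colours. \emph{Amer. J. Math.} \textbf{2} 193--200.

Maddison, W. P. (2000). Testing character correlation using pairwise comparisons on a phylogeny. \emph{J. Theoret. Biol.} \textbf{202} 195--204.

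Rao, C. R. and Varadarajan, V. S. (1963). Discrimination of Gaussian processes. \emph{Sankhy\=a Ser. A} \textbf{25} 303--330.

Stein, M. L. (1999). \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer, New York.

Tait, P. G. (1880). Remarks on the colouring of maps. \emph{Proc. Roy. Soc. Edinburgh} \textbf{10} 729.

Vu, N. L., Nguyen, T. P., Nguyen, B. T., Dinh, V. and Ho, L. S. T. (2022). When can we reconstruct the ancestral state? Beyond Brownian motion. arXiv:2207.12897.

\endgroup
\end{document}
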